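\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\BP}{\mathbb P}
\newcommand{\BX}{\mathbb X}
\newcommand{\bK}{\mathbf K}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sV}{\mathsf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\hOm}{\widehat\Omega}
\newcommand{\bs}{\backslash}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\Lie}{Lie}
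\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}

\begin{document}
\title[Uniformization via the period morphism]{On the $p$-adic uniformization of
unitary Shimura curves via the period morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kudla, Rapoport and Zink on the integral
$p$-adic uniformization of unitary Shimura curves, including the descent datum,
the versions with deeper level, and the local theorem. An anisotropic hermitian
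plane has only one maximal integral lattice, so the period morphism is injective.
By properness, it identifies each component of the Shimura curve with a Mumford
curve. A transitivity property of the singular points then shows that the moduli
scheme is the stable model. The proof uses no displays, no perfectoid geometry,
and not even Drinfeld's representability theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{History of the problem}
Cherednik \cite{Ch} showed that a quaternionic Shimura curve is uniformized by the
$p$-adic halfplane $\Omega$ at a place where the quaternion algebra ramifies.
Drinfeld \cite{Dr} obtained an integral form of this result over $\Q$ from his
theorem that the formal model $\hOm$ represents a moduli problem of special formal
modules. His method was extended in \cite{RZ} and \cite{BZ}. For unitary Shimura
curves at a place $v$ where the hermitian space is anisotropic, uniformization is
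due to Kudla and Rapoport \cite{KR1,KR2} when $F_v=\Q_p$, and to Kudla, Rapoport
and Zink \cite{KRZ} in general.

We know of two proofs of the local statement behind \cite{KRZ}. The original proof
passes from $p$-divisible groups to strict formal $O_{F_v}$-modules by a
contracting functor on displays, and from these to special formal modules as in
\cite{KR1}. Scholze and Weinstein \cite[Lecture~25]{SW} make the comparison
through integral local Shimura varieties. Both proofs end with Drinfeld's theorem.
That theorem has recently been reproved by Bartling \cite{Ba}, with displays, and
by Vanhaecke \cite{Va}, with the Fargues--Fontaine curve and the
Louren\c{c}o--Scholze theorem. The sequel \cite{RW} to \cite{KRZ} takes the local
statement from \cite{KRZ}. (We were not able to consult the very recent preprint
\cite{SWu}.) In the present paper the moduli space is compared directly with
$\hOm$, by classical means.

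\subsection{Global results}
Let $K$ be a CM-field with totally real subfield $F$. Let $V$ be a $K$-vector
space of dimension two with a non-degenerate alternating $\Q$-bilinear form such
that $\langle ax,y\rangle=\langle x,\bar ay\rangle$. We view $V$ as a hermitian
plane, cf.\ \S\ref{ss:herm}. For a place $u$ of $F$, put $\inv_u(V)=-1$ if $V_u$
is anisotropic, and $\inv_u(V)=1$ otherwise. Let $(r_\varphi,r_{\bar\varphi})$ be
the signature of $V$ at $\varphi\colon K\to\bar\Q\subset\mathbb C$. We assume that
$r_\varphi=1$ for exactly one pair $\{\varphi_0,\bar\varphi_0\}$. Let $E$ be the
reflex field of $r$, and $G$ the group of unitary similitudes of $V$ with
multiplier in $\mathbb G_m$. The canonical model $\CA_{\bK,E}$ of the Shimura
curve $\mathrm{Sh}_\bK$ classifies abelian varieties up to isogeny with a
$K$-action of type $r$, a $\Q$-homogeneous polarization, and a $\bK$-class of
similitudes $V\otimes\Af\simeq\widehat V(A)$, cf.\ \cite[\S\S5--8]{Ko}.

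Fix $\bar\Q\to\bar\Q_p$. This defines a place $\nu$ of $E$ and, through
$\varphi_0$, a place $v$ of $F$. \emph{We assume that $V_v$ is anisotropic.} If
$p=2$, we also assume that no prime $\fp\mid p$ of $F$ ramifies in $K$. (In
\cite{KRZ}, $p$ is odd from \S2 on.) We write $L=\breve E_\nu$, $O=O_L$, and $f_E$
for the inertia index of $E_\nu$. The symbols $\Omega$ and $\hOm$ denote the
Drinfeld halfplane of $F_v$ and its formal model, base changed to $L$ and to $O$.

Let $V'$ be the totally positive definite hermitian plane which is split at $v$
and isomorphic to $V$ at all other finite places. Let $J$ be its group of
similitudes with multiplier in $\mathbb G_m$, an inner form of $G$. Then $J(\Q)$
acts on $\hOm$ through $\PGL_2(F_v)$. It acts on $G(\Af)/\bK$, for
$\bK\supset\Un(V_v)$, through an isomorphism
\begin{equation}\label{eq:JG}
J(\Af)/\Un(V'_v)\simeq G(\Af)/\Un(V_v).
\end{equation}
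Let $G_\fp$ be the group of similitudes of $V_\fp$ with multiplier in
$\Q_p^\times$. We consider levels $\bK^\star=\bK_p^\star\bK^p$ with
\begin{equation}\label{eq:level}
\bK_p^\star=G(\Q_p)\cap\bK_v\bK_p^{\star,v}.
\end{equation}
Here $\bK_v$ is the maximal compact subgroup of $G_v$, and $\bK_p^{\star,v}$ is
open and compact in $\prod_{\fp\ne v}G_\fp$. We call $\bK^p$ \emph{small} if it
stabilizes a lattice and acts trivially on it modulo some integer $\ge3$ prime to
$p$.

\begin{theorem}[{\cite[Thm.~1.2.1]{KRZ}}]\label{thmA}
Over a finite abelian extension of $L$, the curve $\CA_{\bK^\star,E}$ becomes
isomorphic to the algebraization of $J(\Q)\bs[\Omega\times G(\Af)/\bK^\star]$.
\end{theorem}

For each $\fp\mid p$ fix a standard lattice $\Lambda_\fp\subset V_\fp$, cf.\
\S\ref{ss:herm}. Let $\bK_p$ be the stabilizer of $\bigoplus\Lambda_\fp$ in
$G(\Q_p)$, and put $\bK=\bK_p\bK^p$. Let $\CA_\bK$ be the functor on
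$O_{E,(\nu)}$-schemes which classifies, up to isogeny prime to $p$, the tuples
$(A,\iota,\bar\lambda,\bar\eta^p)$ of the following kind. Here $A$ is an abelian
scheme with an $O_K$-action $\iota$, the $\Q$-homogeneous polarization
$\bar\lambda$ induces the conjugation on $K$, and $\bar\eta^p$ is a $\bK^p$-class
of $K$-linear similitudes $V\otimes\Af^p\simeq\widehat V^p(A)$. One requires:
\begin{itemize}
\item[(a)] $\Lie A$ satisfies the Kottwitz condition and, at each $\fp\mid p$, the
Eisenstein condition of \S\ref{ss:KE};
\item[(b)] some $\lambda\in\bar\lambda$ has
$|(\ker\lambda)_\fp|=[\Lambda_\fp^\vee:\Lambda_\fp]$ for all $\fp\mid p$;
\item[(c)] at every geometric point and for every $\fp\mid p$, the adjusted
invariant $\inv^r_\fp(A,\iota,\lambda)$ of \S\ref{ss:inv} equals $\inv_\fp(V)$.
\end{itemize}

By \S\ref{ss:herm}, we may identify
\begin{equation}\label{eq:cosets}
G(\Q_p)/\bK_p=\{(i,(\Lambda'_\fp)_{\fp\ne v})\mid i\in\Z,\
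\Lambda'_\fp\subset V_\fp\text{ standard for }p^{-i}\langle\ ,\ \rangle\}.
\end{equation}
For a prime $\fP\mid p$ of $K$, let $\alpha_\fP$ be the mean value of
$r_\varphi/2$ over the embeddings $\varphi$ inducing $\fP$. Let $w_r$ be the
permutation of \eqref{eq:cosets} which adds $f_E$ to $i$ and multiplies
$\Lambda'_\fp$ by $\prod_{\fP\mid\fp}\fP^{f_E\alpha_\fP\ord_\fP(p)}$. We will see
that these exponents are integers. The main theorem is the following.

\begin{theorem}[{\cite[Thm.~1.2.3]{KRZ}}]\label{thmB}
Let $\bK^p$ be small.

\noindent{\rm(i)} The functor $\CA_\bK$ is represented by a flat projective curve
over $O_{E,(\nu)}$. Its generic fiber is $\CA_{\bK,E}$, and it is the stable model
of this curve.

\noindent{\rm(ii)} For its $p$-adic completion there is an isomorphism
\[
\hat\CA_\bK\,\hat\otimes\,O\simeq J(\Q)\bs[\hOm\times G(\Af)/\bK],
\]
compatible with the Hecke action of $G(\Af^p)$. The Weil descent datum down to
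$O_{E_\nu}$ on the left corresponds to $(\xi,g)\mapsto(\sigma_E(\xi),w_r(g))$,
where $\sigma_E$ is the natural descent datum of $\hOm$.
\end{theorem}

The map $w_r$ commutes with $G(\Q_p)$. If $f_E$ is even and no $\fp\mid p$ splits
in $K$, it is multiplication by $p^{f_E/2}$. This is the formula of
\cite[\S7.3]{KRZ}; the exponent is omitted in the introduction there.

\begin{theorem}[{\cite[Thm.~1.2.4]{KRZ}}]\label{thmC}
Let $\bK^\star$ be as in \eqref{eq:level}, with $\bK^p$ small. Then
$J(\Q)\bs[\hOm\times G(\Af)/\bK^\star]$ is the completion of a normal projective
$O$-scheme $\CA^\star_{\bK^\star}$, and $G(\Af)/\Un(V_v)$ acts on the tower of
these schemes. Their generic fibers are, compatibly with this action, the Galois
twists of the curves $\CA_{\bK^\star,E}\otimes L$ by a character of
$\Gal(\bar L/L)$ with values in the center of $G(\Q_p)/\Un(V_v)$.
\end{theorem}

\subsection{Local results}
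Now let $K/F$ be a quadratic extension of $p$-adic fields, unramified if $p=2$,
and let $r$ be a special CM-type with reflex field $E$. Let $\BX$ be a CM-triple
of type $r$ over $\bar{\mathbb F}_p$ with adjusted invariant $-1$; the last
condition is automatic if $K/F$ is unramified. Let $\CM_r$ be the formal scheme
over $O_{\breve E}$ of CM-triples with a framing of height zero by $\BX$. These
notions are recalled in \S\ref{ss:KE} and \S\ref{ss:RZ}.

\begin{theorem}[{\cite[Thm.~1.3.1]{KRZ}}]\label{thmL}
The special unitary group of self-quasi-isogenies of $\BX$ is isomorphic to
$\SL_2(F)$. There is a unique $\SL_2(F)$-equivariant isomorphism
$\CM_r\simeq\hOm$.
\end{theorem}

We prove the local and the global theorem together, in three steps.
\begin{itemize}
\item[(1)] Two points of $\CM_r^\rig$ with the same period are isogenous. Their
Tate modules are standard lattices in one anisotropic plane, hence equal. So the
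period morphism is injective, and this forces its image into $\Omega$.
\item[(2)] For a suitable group $\Gamma$, the quotient $\Gamma\bs\CM_r$ is part of
a Shimura curve, hence projective. The injection
$\Gamma\bs\CM_r^\rig\to\Gamma\bs\Omega$ is therefore an isomorphism.
\item[(3)] The model $\Gamma\bs\CM_r$ is nodal, so it contracts onto the stable
model $\Gamma\bs\hOm$. No curve is actually contracted, because $\SL_2(F)$
permutes the nodes of $\CM_r$ transitively.
\end{itemize}
Thus we never construct a $p$-divisible group with given period. Nor do we have to
determine the components of the special fiber, or to compute a specialization map.

Several ingredients come from earlier work. Injectivity of a period morphism by
uniqueness of a lattice is familiar in Drinfeld's case, comp.\ \cite[Ch.~5]{RZ}
and \cite{Va}; the latter also notes that equivariance determines the descent
datum. The reformulation of the Eisenstein condition, the rigidity of the banal
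case and the signs in the appendix are found in \cite{KRZ}, the first resting on
\cite[Lem.~4.9]{RZ2}. The charts in \S\ref{ss:special} are those of known local
models, comp.\ \cite{Pa}, and the description of singular points by lattices is
modelled on \cite{KR1}. In \S\S\ref{ss:isog}--\ref{ss:unif} we follow
\cite[Ch.~6]{RZ}. All of this is proved below. What appears to be new is that
steps (2) and (3) can replace both the comparison with Drinfeld's moduli problem
and Drinfeld's theorem. The method is special to curves, and it does not give the
results of \cite{KRZ} on displays.

\subsection{Layout of the paper}
Section~\ref{s:back} states the general results we use. Section~\ref{s:triples}
treats the deformation theory of CM-triples. Section~\ref{s:period} carries out
steps (1)--(3), under hypotheses which Section~\ref{s:global} verifies for Shimura
curves. The appendix computes adjusted invariants.

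\subsection{Notation}
In the local sections, $F/\Q_p$ has degree $d=ef$ and prime element $\pi$, and
$K/F$ is a quadratic \'etale algebra, not ramified if $p=2$. ``Unramified'' means
an unramified field extension. If $K/F$ is ramified, we choose $\Pi$ and $\pi$
with $\bar\Pi=-\Pi$ and $\Pi^2=-\pi$; otherwise $\Pi=\pi$. We put
$k=\bar{\mathbb F}_p$ and $W=W(k)$, with Frobenius $\sigma$. Unadorned tensor
products of $\Z_p$-modules are over $\Z_p$. Dieudonn\'e modules $M$ are covariant,
with Verschiebung $\sV$, so that the Lie algebra is $M/\sV M$.

\section{Background}\label{s:back}

\subsection{Hermitian planes}\label{ss:herm}
Choose a generator $\delta$ of the different of $K/\Q_p$ with
$\bar\delta=-\delta$. On a module over $O_K\otimes R$, the formula
$\langle ax,y\rangle=\Tr_{K/\Q_p}(\delta^{-1}a\,h(x,y))$ converts skew-symmetric
$R$-bilinear forms with $\langle ax,y\rangle=\langle x,\bar ay\rangle$ into
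hermitian forms $h$. This preserves dual lattices and orthogonal complements of
submodules. Globally we use any nonzero $\delta\in K$ with $\bar\delta=-\delta$.

A local hermitian plane is determined by its invariant, the class of $-\det h$ in
$F^\times/\Nm K^\times\subset\{\pm1\}$. The invariant is $-1$ exactly when the
plane is anisotropic, and \emph{it does not change when $h$ is scaled by
$F^\times$}. A global plane is determined by its localizations, and the only
constraint on these is that almost all invariants, and their product, equal $1$
(Landherr, cf.\ \cite[Ch.~10, \S6]{Sc}).

We call a lattice \emph{standard} if it is self-dual, or if $K/F$ is unramified
and it has colength one in its dual. In each plane the standard lattices form one
orbit under the unitary group, and they have orthogonal bases \cite[Thm.~7.1,
Prop.~8.1]{Ja}.

\begin{lemma}\label{lem:herm}
Let $K$ be a field and $C$ a hermitian plane.

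\noindent{\rm(i)} If $C$ is anisotropic, it has only one standard lattice.

\noindent{\rm(ii)} If $C$ is split, then $C=K\otimes_FU$ with $\dim_FU=2$ and
$h(a\otimes x,b\otimes y)=\delta a\bar b\det(x,y)$. The similitudes of $C$ form
the group $K^\times\GL(U)$, and $\SU(C)=\SL(U)$.

\noindent{\rm(iii)} Let $C$ be split. If $K/F$ is ramified, $\SU(C)$ is transitive
on self-dual lattices. If $K/F$ is unramified, it is transitive on pairs of
lattices $\Lambda'\subset\Lambda$ with $\Lambda=\Lambda^\vee$ and
$\Lambda'=\pi\Lambda'^\vee$.
\end{lemma}

\begin{proof}
(i) In an orthogonal basis of a standard lattice,
$h(z,z)=a\Nm(z_1)+b\Nm(z_2)$ with $a$ a unit and $\ord b<\ord\Nm(\Pi)$. Units
$\equiv1$ are norms and $-b/a$ is not a norm, so the valuation of this sum is the
minimum of the two valuations. Hence the lattice is $\{z\mid h(z,z)\in O_F\}$.

(ii) The given form is hermitian and isotropic. A matrix $g$ is a similitude with
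multiplier $\mu$ iff $\bar g=(\mu/\det g)g$. Now apply Hilbert~90.

(iii) In the unramified case $\Lambda'/\pi\Lambda$ is an isotropic line. By
Hensel's lemma there is a hyperbolic basis $e_1,e_2$ of $\Lambda$ with
$\Lambda'=O_Ke_1+O_K\pi e_2$. So $\Un(C)$ is transitive in both cases. A
stabilizer contains elements of any determinant of norm one: take
$\mathrm{diag}(a,\bar a^{-1})$ in this basis, resp.\ diagonal matrices in an
orthogonal basis in the ramified case.
\end{proof}

\subsection{$p$-divisible groups}\label{ss:pdiv}
For a $p$-divisible group $X$ over $R$, let $D(X)$ be the value at $R$ of its
crystal, with Hodge filtration $\Fil=\ker(D(X)\to\Lie X)$. Let $O$ be the ring of
integers in a finite extension of $W[1/p]$, and write $\bar R=R\otimes_Ok$ for an
$O$-algebra $R$. Besides the Serre--Tate theorem and the rigidity of
quasi-isogenies, we use the following.
\begin{itemize}
\item[(GM1)] Along a thickening $R_1\to R_0$ with nilpotent divided powers, the
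lifts of $X$ correspond to the lifts of $\Fil$ to a direct summand of the value of
the crystal at $R_1$. A homomorphism lifts iff it respects the lifted filtrations
\cite[Ch.~V, Thm.~1.6]{Me}.
\item[(GM2)] Let $R$ be a flat $p$-adic $O$-algebra, topologically of finite type.
Let $\BX$ over $k$ have isocrystal $N$. A quasi-isogeny
$\rho\colon X_{\bar R}\to\BX_{\bar R}$ induces a functorial isomorphism
$D(X)[1/p]\simeq N\otimes_WR$. If $R$ is a discrete valuation ring finite over
$O$, and $(X,\rho)$, $(X',\rho')$ give the same filtration of $N\otimes_WR$, then
$\rho'^{-1}\rho$ lifts to a quasi-isogeny over $R$. This follows from (GM1) for
$R\to R/p^2$, cf.\ \cite[Props.~5.15, 5.37]{RZ}.
\item[(RZ)] The functor of pairs $(X,\rho)$ on $O$-algebras with $p$ nilpotent is
a formal scheme, locally formally of finite type. The condition that a
quasi-isogeny be an isogeny is closed \cite[Thm.~2.16, Prop.~2.9]{RZ}.
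\item[(OZ)] In characteristic $p$, the locus where a $p$-divisible group is
isoclinic is closed \cite[Thm.~2.3.1]{Ka}. An isoclinic $p$-divisible group over a
reduced strictly henselian local $k$-algebra is isogenous to one defined over $k$
\cite[Prop.~3.3]{OZ}.
\end{itemize}

\subsection{Curves}\label{ss:curves}
The formal scheme $\hOm$ is flat and $p$-adic, with generic fiber
$\Omega=\BP^1\setminus\BP^1(F)$. Its special fiber is a nodal union of projective
lines whose dual graph is the tree of $\PGL_2(F)$, cf.\ \cite[Ch.~I]{BC}. The
group $\SL_2(F)$ acts on this tree without inverting edges.
\begin{itemize}
\item[(M)] If $\Gamma\subset\PGL_2(F)$ is discrete, cocompact and torsion-free,
then $\hOm$ is an \'etale $\Gamma$-torsor over the completion of a stable curve
$Y_\Gamma$, cf.\ \cite{Mu}.
\item[(St)] Let $Y$ be a flat projective curve over $O$ with nodal special fiber,
whose generic fiber is smooth and geometrically connected of genus $\ge2$. The
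generic fiber has a unique stable model. There is a morphism from $Y$ to this
model which contracts finitely many trees of projective lines in the special fiber
to distinct points, and is an isomorphism elsewhere \cite[Lem.~1.12]{DM},
\cite{St}.
\end{itemize}

\section{Local CM-triples}\label{s:triples}

\subsection{The Kottwitz and the Eisenstein conditions}\label{ss:KE}
Let $\Phi=\Hom(K,\bar\Q_p)$ and let $r\colon\Phi\to\{0,1,2\}$ satisfy
$r_\varphi+r_{\bar\varphi}=2$. Put
\[
\Sigma=\{\varphi\mid r_\varphi=2\},\qquad\Sigma_1=\{\varphi\mid r_\varphi=1\}.
\]
We assume that $r$ is \emph{banal}, i.e., $\Sigma_1=\emptyset$, or
\emph{special}, i.e., $K$ is a field and $\Sigma_1=\{\varphi_0,\bar\varphi_0\}$.
Let $E/\Q_p$ be a finite extension containing the reflex field of $r$, and put
$L=\breve E$ and $O=O_L$.

Let $\psi$ run through the homomorphisms from the maximal unramified subalgebra of
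$O_K$ to $W$. With $T=\Pi\otimes1$,
\[
O_K\otimes O=\prod\nolimits_\psi O[T]\big/
\big(\textstyle\prod_{\varphi\mid\psi}(T-\varphi(\Pi))\big).
\]
For $\Xi\subset\Phi$ stable under the inertia group of $E$, let $\eps_\Xi$ be the
element with components $\prod_{\varphi\in\Xi,\,\varphi\mid\psi}(T-\varphi(\Pi))$.
For any $O$-algebra $R$, the $R$-module $(O_K\otimes R)/\eps_\Xi$ is free, and
$a\in O_K$ has characteristic polynomial $\prod_{\varphi\in\Xi}(t-\varphi(a))$ on
it. The annihilator of $\eps_\Xi$ is generated by $\eps_{\Phi\setminus\Xi}$, and
$\bar\eps_\Xi=\eps_{\bar\Xi}$ up to signs. We abbreviate
\[
\eps=\eps_\Sigma,\qquad s=\eps_{\Sigma_1},\qquad a_\psi=\deg\eps_\psi,\qquad
n_\psi=\deg s_\psi.
\]
For a locally free $R$-module $P=\bigoplus P_\psi$ with $O_K$-action, the
conditions of \cite[\S2.2]{KRZ} read
\begin{align*}
&\chr(a\mid P)=\prod\nolimits_\varphi(t-\varphi(a))^{r_\varphi}
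\quad\text{for all }a\in O_K,\tag{KC}\\
&s\eps P=0,\qquad\textstyle\bigwedge^{n_\psi+1}(\eps\mid P_\psi)=0
\quad\text{for all }\psi.\tag{EC}
\end{align*}
Condition (KC) implies that $P_\psi$ has rank $2a_\psi+n_\psi$. If $p$ is
invertible in $R$, it implies (EC), by decomposition into eigenspaces.

\begin{definition}
A \emph{CM-triple of type $r$} is a $p$-divisible group $X$ of height $4d$ with an
$O_K$-action such that $\Lie X$ satisfies (KC) and (EC), together with a
polarization $\lambda$ inducing the conjugation. We require $\deg\lambda=1$,
except when $K/F$ is unramified. In that case $\deg\lambda=p^{2f}$ if $r$ is
special, and $\deg\lambda\in\{1,p^{2f}\}$ if $r$ is banal.
\end{definition}

The values of the crystal of a triple are hermitian modules. They are locally free
of rank two over $O_K\otimes R$, by Nakayama's lemma: on a Dieudonn\'e module,
$\sV$ and the polarization show that all $\psi$-components have equal rank.

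Let $D$ be any such hermitian module, and put $H=D/sD$. In the banal case $H=0$.
In the special case $H=D\otimes_{O_F\otimes R,\varphi_0}R$ is a hermitian module
of rank two over $O_K\otimes_{O_F}R$. Let $Z(H)$ be the set of totally isotropic
$O_K$-stable direct summands $\CF\subset H$ with
$\chr(a\mid H/\CF)=\prod_{\varphi\in\Sigma_1}(t-\varphi(a))$ for all $a\in O_K$.

\begin{lemma}\label{lem:EC}
Send $\CF$ to $\eps\tilde\CF$, where $\tilde\CF\subset D$ is its inverse image.
This is a bijection from $Z(H)$ to the set of totally isotropic $O_K$-stable
direct summands $\Fil\subset D$ such that $D/\Fil$ satisfies {\rm(KC)} and
{\rm(EC)}.
\end{lemma}

\begin{proof}
Let $P=D/\Fil$ satisfy (KC) and (EC). The second part of (EC) says that the
Fitting ideal $\mathrm{Fitt}_{2a_\psi-1}(P_\psi/\eps P_\psi)$ vanishes. Compute
this ideal from the surjection $D_\psi/\eps D_\psi\to P_\psi/\eps P_\psi$, whose
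source is locally free of rank $2a_\psi$. It is generated by the coordinates of
the elements of the kernel. So the kernel is zero, and
$s\eps D\subset\Fil\subset\eps D$. Conversely, these inclusions and (KC) imply
(EC), because $\eps P_\psi$ is then a direct summand of rank $n_\psi$.

Multiplication by $\eps$ identifies $H$ with $\eps D/s\eps D$. So the modules
between $s\eps D$ and $\eps D$ are the $\eps\tilde\CF$, and there is an exact
sequence $0\to H/\CF\to P\to D/\eps D\to0$. As monic polynomials can be cancelled,
the conditions on $H/\CF$ and on $P$ correspond. Finally,
$h(\eps x,\eps y)=\eps\bar\eps\,h(x,y)$, and the annihilator of $\eps\bar\eps$ is
$(s)$. So the isotropy conditions correspond.
\end{proof}

\subsection{Dieudonn\'e modules}\label{ss:dieu}
Let $X$ be a triple over $k$, with Dieudonn\'e module $M$ and $N=M[1/p]$. We have
$\sV M_{\sigma\psi}\subset M_\psi$ and $h(\sV x,\sV y)=p\,\sigma^{-1}h(x,y)$. Over
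$k$ the element $\eps$ is the image of $\varpi=(\Pi^{a_\psi})_\psi\in O_K\otimes
W$. Lemma~\ref{lem:EC} therefore gives
\begin{equation}\label{eq:VM}
\sV M=\varpi M_\CF,
\end{equation}
where $M_\CF\subset M$ is the inverse image of $\CF$. In the banal case $M_\CF=M$.

In the banal case let $b=\varpi$. In the special case let $b$ be $\varpi$
multiplied by $\Pi$ in the component $\bar\psi_0$ below $\bar\varphi_0$. Then
$b\bar b/p$ is a unit of $O_F\otimes W$. Every such unit is a norm, so we may and
do change $b$ by a unit to get $b\bar b=p$. Put
\[
\tau=b^{-1}\sV,\qquad C=N^{\tau=1}.
\]
If $r$ is banal, then $\tau M=M$. If $r$ is special and $X$ is isoclinic, then
$\tau$ is isoclinic of slope zero. In both cases $C$ is a hermitian plane over
$K$, we have $N=C\otimes W$, and the $\tau$-stable $O_K\otimes W$-lattices are
those of the form $\Lambda\otimes W$. The $K$-linear quasi-isogenies between such
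triples are the isomorphisms between the spaces $C$.

\subsection{The case of a banal CM-type}
Let $R$ be a complete noetherian local $O$-algebra with residue field $k$. We say
that a $p$-divisible group $X$ over $R$ with $O_K$-action is \emph{pure of type
$\Xi$} if $D(X)$ is free over $O_K\otimes R$ and $\Fil=\eps_\Xi D(X)$. Its dual,
with the conjugate action, is then pure of type $\Phi\setminus\bar\Xi$.

\begin{lemma}\label{lem:rigid}
Reduction from $R$ to $k$ is an equivalence on pure groups of type $\Xi$.
\end{lemma}

\begin{proof}
Apply (GM1) to square-zero thickenings. The submodule $\eps_\Xi D$ is a direct
summand, it is the only permitted filtration, and every $O_K$-linear map respects
it.
\end{proof}

\begin{proposition}\label{prop:banal}
Let $X$ be a triple of banal type over $k$. It has a unique deformation to each
$R$, and homomorphisms lift uniquely. Let $\tilde X$ be the lift to $O$. There is
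a hermitian $O_K$-module $T_0$ of rank one, depending only on $r$, with a
functorial isometry
\[
T_p(\tilde X)=M^{\tau=1}\otimes_{O_K}T_0.
\]
In particular $\inv(V_p\tilde X)=\inv(C)=\inv^r(X)$, and $\Gal(\bar L/L)$ acts on
$T_p(\tilde X)$ by a character $\chi$ with values in $O_K^\times$ such that
$\chi\bar\chi$ is cyclotomic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:EC}, (KC) and (EC) say that $X$ is pure of type $\Sigma$. So is
its conjugate dual, and Lemma~\ref{lem:rigid} gives the first assertion. Let $X_0$
be the principally polarized group with Dieudonn\'e module $O_K\otimes W$,
Verschiebung $b\sigma^{-1}$ and form $x\bar y$. It is pure of type $\Sigma$, and
$X=M^{\tau=1}\otimes_{O_K}X_0$ as polarized groups. This identity lifts to $O$,
and we take $T_0=T_p(\tilde X_0)$. The equality $\inv(C)=\inv^r(X)$ is
Lemma~\ref{lem:inv}.
\end{proof}

\subsection{The case of a special CM-type}\label{ss:special}
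Let $X$ be a triple of special type over $k$.

\begin{lemma}\label{lem:ord}
If $X$ is not isoclinic, it is a product $X'\times X''$ of totally isotropic
$O_K$-stable groups of height $2d$ and dimensions $d-1$ and $d+1$. It then lifts
to a triple over $O$ whose rational Tate module is split.
\end{lemma}

\begin{proof}
The slope decomposition is $N=N'\oplus N''$, with summands of rank one over
$K\otimes W$ and of dimensions $n'<n''$, where $n'+n''=2d$. By \eqref{eq:VM}, the
operator $\varpi^{-1}\sV$ preserves $M$. Hence $n'\ge|\Sigma|=d-1$, so $n'=d-1$
and $n''=d+1$. Thus $\varpi^{-1}\sV$ has slope zero on $N'$ and positive slope on
$N''$, and Fitting's lemma gives $M=M'\oplus M''$ with $\sV M'=\varpi M'$. The
summands are isotropic because their slopes differ from $1/2$.

It follows that $\CF$ contains the image of $M'$ in $H$, and equals it by
dimension. So $X'$ and $X''$ are pure of types $\Sigma$ and $\Sigma\cup\Sigma_1$.
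Each has the type of the conjugate dual of the other. By Lemma~\ref{lem:rigid}
they lift to $O$ together with $\lambda$. The product is a triple by
Lemma~\ref{lem:EC}, and the Tate module of its first factor is isotropic.
\end{proof}

Suppose that $K/F$ is unramified. The cokernel of $\sV$ in the component $\psi$
has length $2a_\psi+n_\psi$ both for $M$ and for the dual lattice $M^\vee$. Hence
the length of $(M^\vee)_\psi/M_\psi$ does not depend on $\psi$. As
$\deg\lambda=p^{2f}$, it equals one. So the form on
$H=H_{\psi_0}\oplus H_{\bar\psi_0}$ is given by a pairing of rank one between the
two summands.

We call $X$ \emph{singular} if $\CF$ is the radical of $H$ when $K/F$ is
unramified, resp.\ if $\CF=\Pi H$ when $K/F$ is ramified.

\begin{proposition}\label{prop:def}
The universal deformation ring $R$ of the triple $X$ is flat over $O$. The ring
$\bar R$ is $k[[x,y]]/(xy)$ if $X$ is singular, and $k[[t]]$ otherwise.
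\end{proposition}

\begin{proof}
Let $H_1$ be a hermitian module lifting $H$ to an Artin local $O$-algebra $R_1$.
We claim that the lifts of $\CF$ in $Z(H_1)$ are the points of a smooth formal
curve if $X$ is not singular, and otherwise the solutions of
\begin{equation}\label{eq:chart}
xy+c=0,\qquad x,y\in\fm_{R_1}.
\end{equation}
Here $c\in\fm_{R_1}$, and $c=0$ if $R_1$ is a $k$-algebra and
$H_1=H\otimes_kR_1$.

In the unramified case the pairing is $\mathrm{diag}(1,c)$ in suitable bases, and
$\CF$ is a pair of orthogonal lines. So $Z(H_1)$ is the curve $x_0y_0+cx_1y_1=0$
in $\BP^1\times\BP^1$, and the claim follows.

In the ramified case choose an orthonormal basis $e_1,e_2$ of $H_1$. If
$\CF\ne\Pi H$, then after renumbering each lift is generated by a unique vector
$e_1+(x+y\Pi)e_2$. The only condition is $1+x^2+\pi y^2=0$, which is smooth. The
lifts of $\Pi H$ are the modules $\{\Pi z-Az\mid z\in R_1e_1+R_1e_2\}$ with
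$A\in M_2(\fm_{R_1})$, and $\Pi$ acts on the quotient by $A$. The conditions are
$A^2=-\pi$, $\Tr A=0$, $\det A=\pi$ and $A={}^tA$. Thus
$A=\left(\begin{smallmatrix}u&v\\v&-u\end{smallmatrix}\right)$ with
$u^2+v^2+\pi=0$. This is \eqref{eq:chart} for $x,y=u\pm\sqrt{-1}\,v$.

By (GM1) and Lemma~\ref{lem:EC}, these charts describe the lifts of a deformation
of $X$ along any thickening with nilpotent divided powers. If $X$ is not singular,
we get $R=O[[t]]$. If $X$ is singular, the tangent space has dimension two. So
$R=P/I$, where $P=O[[t_1,t_2]]$ has maximal ideal $\fm$ and
$I\subset\fm_OP+\fm^2$.

\emph{The ideal $I$ is principal.} Choose $n$ with $I\cap\fm^n\subset\fm I$. The
thickening $R_1=P/(\fm I+\fm^n)\to P/(I+\fm^n)$ has kernel $I/\fm I$. Lift the two
coordinates of the universal $\CF$ to $R_1$, and let $g\in I$ represent the value
of $xy+c$. Then the universal triple lifts to $R_1/(g)$. We obtain a map
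$P\to R_1/(g)$ which kills $I$ and differs from the projection by an
$O$-derivation into a module killed by $\fm$. Such a derivation vanishes on
$\fm_OP+\fm^2$. So the projection kills $I$ too. Hence $I=(g)+\fm I$, and $I=(g)$.

\emph{The quadratic part $g_2$ of $g$ modulo $\fm_O$ is non-degenerate.} Let
$B=k[x,y]/(x,y)^3$ if $p\ne2$, and $B=k[x,y]/(x^2,y^2)$ if $p=2$. The rings $B$,
$B/(xy)$ and $B/(x,y)^2$ are quotients of the divided power algebra
$k\langle x,y\rangle$ and inherit compatible nilpotent divided powers. So the
deformations of $X$ to these rings are the solutions of \eqref{eq:chart} with
$c=0$. The solution $(x,y)$ over $B/(x,y)^2$ lifts to $B/(xy)$, but not to $B$.
Choose $t_1,t_2$ so that this solution is the map $t_1\mapsto x$, $t_2\mapsto y$.
Then $g_2(x,y)$ vanishes in $B/(xy)$, but not in $B$. Hence $g_2=uxy$ if $p\ne2$,
and $g_2=uxy+u'x^2+u''y^2$ if $p=2$, with $u\ne0$. Both forms are non-degenerate.

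So $\bar R$ is a node. As $g$ is nonzero modulo $\fm_O$, the ring $R$ is flat.
\end{proof}

\section{The period morphism}\label{s:period}

\subsection{Formal moduli spaces and their singular points}\label{ss:RZ}
Fix a triple $\BX$ over $k$ and $i\in\Z$. Let $\CM(i)$ classify the triples $X$
over $O$-algebras $R$ with $p$ nilpotent, with $\deg\lambda=\deg\lambda_\BX$,
together with a $K$-linear quasi-isogeny $\rho\colon X_{\bar R}\to\BX_{\bar R}$
such that $\rho^*\lambda_\BX=p^i\lambda$. By (RZ) this is a formal scheme, locally
formally of finite type over $O$. Its complete local rings are the deformation
rings of its $k$-points. A similitude $g$ of $\BX$ with multiplier
$\mu\in\Q_p^\times$ maps $\CM(i)$ to $\CM(i+\ord_p\mu)$: it replaces $\rho$ by
$g\rho$ and rescales $\lambda$ by a unit.

\emph{For the rest of this section, $r$ is special, $\BX$ is isoclinic, and its
plane $C=K\otimes_FU$ is split.} We write $\CM=\CM(i)$. It is not empty, because
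$\GL(U)$ contains elements of multiplier $p^i$. We regard $\Omega$ as the
complement of the $F$-rational points in $\BP(U)$.

\begin{lemma}\label{lem:nodes}
Any two singular points of $\CM(k)$ are conjugate under $\SL(U)$.
\end{lemma}

\begin{proof}
A point is determined by its Dieudonn\'e lattice $M\subset C\otimes W$. We take
duals with respect to $p^{-i}h$. Let $M$ be singular. In the ramified case
\eqref{eq:VM} says that $\tau M=M$. So $M=\Lambda\otimes W$ with $\Lambda$
self-dual, and Lemma~\ref{lem:herm}(iii) applies.

In the unramified case give the component $\sigma^{-j}\psi_0$ the index
$j\in\Z/2f$. Then $\tau$ has degree one, and $M_j^\vee:=(M^\vee)_j$ is the dual of
$M_{j+f}$. The components $0$ and $f$ of $M_\CF$ are $\pi M_0^\vee$ and
$\pi M_f^\vee$. Thus \eqref{eq:VM} reads
\[
\tau M_{j-1}=M_j\ \ (j\ne0,f),\qquad\tau M_{f-1}=M_f^\vee,\qquad
\tau M_{-1}=\pi M_0^\vee.
\]
Hence $M$ is determined by $M_0$ and $M_f$, and $\tau^fM_0=M_f^\vee$,
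$\tau^fM_f=\pi M_0^\vee$. Dualizing gives $\tau^fM_f^\vee=M_0$ and
$\tau^f\pi M_0^\vee=M_f$. So $M_0$ and $M_f$ are stable under $\tau^{2f}$, i.e.,
$M_0=(\Lambda\otimes W)_0$ and $M_f=(\Lambda'\otimes W)_f$ for unique lattices
$\Lambda,\Lambda'\subset C$. The relations for $\tau^f$ become
$\Lambda=\Lambda^\vee$ and $\Lambda'=\pi\Lambda'^\vee$, and $M_f\subset M_f^\vee$
becomes $\Lambda'\subset\Lambda$. Again Lemma~\ref{lem:herm}(iii) applies.
\end{proof}

\subsection{The generic fiber}
We make the following hypotheses. They are verified in \S\ref{ss:unif}.
\begin{itemize}
\item[(H1)] The formal scheme $\CM$ is $p$-adic.
\item[(H2)] The plane $V_p(X)$ is anisotropic for every point $X$ of $\CM$ over
the ring of integers of a finite extension of $L$.
\item[(H3)] There is a subgroup $\Gamma\subset\Un(C)$, mapping isomorphically onto
a discrete, cocompact and torsion-free subgroup of $\PGL(U)$, such that $\CM$ is
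an \'etale $\Gamma$-torsor over the completion $\hat Y$ of a projective $O$-scheme
$Y$.
\end{itemize}

On an open $\Spf R\subset\CM$, (GM2) identifies $H[1/p]$ with
$K\otimes_FU\otimes_FR[1/p]$. After an extension of $L$ which splits $K$, this is
the sum of two copies of $U\otimes_FR[1/p]$, paired by the determinant. The module
$\CF[1/p]$ is the sum of one line in each copy, and isotropy means that the two
lines coincide. Hence $\CF[1/p]=K\otimes_F\ell$ for a unique line
$\ell\subset U\otimes_FR[1/p]$. This defines the \emph{period morphism}
\[
\wp\colon\CM^\rig\longrightarrow\BP(U)_L.
\]
For varying $i$, it is equivariant under the similitudes of $\BX$, which act on
$\BP(U)$ by Lemma~\ref{lem:herm}(ii).

\begin{proposition}\label{prop:gen}
The period morphism is injective on $\bar L$-points and factors through $\Omega$.
It induces an isomorphism between the generic fibers of $Y$ and $Y_\Gamma$.
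\end{proposition}

\begin{proof}
Let $(X,\rho)$ and $(X',\rho')$ have the same period. By Lemma~\ref{lem:EC} they
have the same Hodge filtration. By (GM2), $\rho'^{-1}\rho$ lifts to a
quasi-isogeny $X\to X'$. This is $K$-linear and preserves the polarizations. It
therefore makes $T_p(X)$ and $T_p(X')$ into standard lattices of the same plane.
They are equal by (H2) and Lemma~\ref{lem:herm}(i). Since $T_p$ is fully faithful
\cite[Thm.~4]{T2}, the quasi-isogeny is an isomorphism.

It follows that a point and its period have the same stabilizer in $\SL(U)$. The
former preserves the Dieudonn\'e lattice of the reduction, so it is bounded. The
stabilizer of an $F$-rational line is not bounded. Hence $\wp$ factors through
$\Omega$.

Dividing by $\Gamma$, we obtain a morphism $Y^\rig\to Y_\Gamma^\rig$ which is
injective on $\bar L$-points. It is algebraic by GAGA. By
Proposition~\ref{prop:def}, $Y$ is flat with nodal special fiber, so $Y_L$ is a
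non-empty reduced projective scheme of pure dimension one. In characteristic zero,
an injective morphism from such a scheme to a smooth geometrically connected
projective curve is an isomorphism.
\end{proof}

\subsection{The integral comparison}

\begin{theorem}\label{thm:comp}
Under {\rm(H1)--(H3)}, the period morphism extends to an isomorphism
$\CM\simeq\hOm$. It is the only $\SL(U)$-equivariant isomorphism.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:gen} and (St), there is a contraction
$c\colon Y\to Y_\Gamma$. The two $\Gamma$-torsors $\CM$ and $c^*\hOm$ over
$\hat Y$ are identified by $\wp$ on the generic fiber. This identification extends
to $\hat Y$. Indeed, on an \'etale chart $\Spf R$ which trivializes both torsors,
it is given by a family of idempotents of $R[1/p]$. These lie in $R$, because $R$
is flat and $\bar R$ is reduced. So $\wp$ extends to a morphism
$\hat\wp\colon\CM\to\hOm$, which is a base change of $c$. It is
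$\SL(U)$-equivariant by flatness.

We must show that no curve is contracted. For a component $P$ of the special fiber
of $\hOm$, the strict transform $P'\subset\CM$ maps isomorphically to $P$. For
$z\in P(k)$, let $x(P,z)$ be the point of $P'$ above $z$. If the fiber over $z$ is
a curve, then $x(P,z)$ lies on $P'$ and on a contracted component, so it is a
node. If $z$ is a node and its fiber is a point, then $x(P,z)$ lies on two strict
transforms, so it is again a node.

Fix a node $z$ and a component $P$ through it, and let $x=x(P,z)$. The stabilizer
of $z$ in $\SL(U)$ preserves $P$, hence fixes $x$. By Proposition~\ref{prop:def}
and Lemma~\ref{lem:nodes}, every node of $\CM$ has the form $gx$ with
$g\in\SL(U)$. Therefore \emph{$\hat\wp$ maps the nodes of $\CM$ injectively to the
nodes of $\hOm$}.

Suppose that the fiber over some point $z'$ is a curve. It contains a node, so
$z'$ is a node and lies on two components $P_1,P_2$. The nodes $x(P_1,z')$ and
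$x(P_2,z')$ are distinct, since a node cannot lie on three components. This
contradicts injectivity. So $\hat\wp$ is an isomorphism.

Finally, let $\beta$ be an automorphism of $\hOm$ which commutes with $\SL_2(F)$.
View it as an analytic function on $\Omega\subset\mathbb A^1$. Then $\beta(z)-z$
is invariant under translation by $O_F$. So it is constant on an infinite compact
set, and hence equal to a constant $\kappa$ on the connected curve $\Omega$. From
$\beta(a^2z)=a^2\beta(z)$ for $a\in F^\times$ we get $\kappa=0$.
\end{proof}

\section{Application to $p$-adic uniformization}\label{s:global}
We return to the global notation, and let $\bK^p$ be small. The restriction of $r$
to $K_\fp$ is special for $\fp=v$ and banal for the other $\fp\mid p$. We apply
the local theory over $E_\nu$ to the factors $X_\fp$ of $A[p^\infty]$.

\subsection{The $p$-integral model}
Let $\CA'$ be the functor defined like $\CA_\bK$, but without condition (c). It is
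a quasi-projective scheme, as in \cite[\S5]{Ko}. Indeed, (b) bounds the degree of
the polarization and is open and closed, and (KC) is closed. Condition (EC) is
closed, Galois invariant and vacuous in characteristic zero, so it descends from
$O$ to $O_{E,(\nu)}$. By the Serre--Tate theorem and Proposition~\ref{prop:banal},
the complete local ring of $\CA'\otimes O$ at a $k$-point is the deformation ring
of $X_v$. So $\CA'$ is flat with nodal geometric special fiber.

For $\fp\ne v$, the function $\inv^r_\fp$ on $\CA'$ is locally constant. This is
clear on the generic fiber. Over the complete local ring at a $k$-point $x$, the
triple $X_\fp$ comes from $O$. So Proposition~\ref{prop:banal} shows that
$\inv^r_\fp$ takes the same value at all generizations of $x$. It is therefore
constant on each irreducible component. Let $S\subset\CA'$ be the open and closed
subscheme where (c) holds for all $\fp\ne v$. We will see in \S\ref{ss:unif} that
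$S=\CA_\bK$.

\begin{proposition}\label{prop:S}
The scheme $S$ is projective, with generic fiber $\CA_{\bK,E}$.
\end{proposition}

\begin{proof}
For a complex point of $S$, the plane $H_1(A,\Q)$ has the invariants of $V$ at all
places other than $v$. By the product formula it has them at $v$ too. By (b), each
$T_\fp(A)$ is a standard lattice, hence isometric to $\Lambda_\fp$. The
similitudes $\bigoplus\Lambda_\fp\simeq T_p(A)$ form one $\bK_p$-class, which
completes $\bar\eta^p$ to a level structure $\bar\eta$. Conversely, $\bar\eta$
selects a prime-to-$p$ isogeny class with
$T_p(A)=\eta(\bigoplus\Lambda_\fp)$. Thus $S_E=\CA_{\bK,E}$.

As $S_E$ is dense in $S$, it suffices to check the valuative criterion for a point
$A$ over a discretely valued field of characteristic zero. We may assume that $A$
has semi-stable reduction, with toric part $T$. Then $X_*(T)\otimes\Q$ is a
$K$-vector space, and $X_*(T)\otimes\Q_p(1)$ is a totally isotropic submodule of
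$V_p(A)$ \cite[Exp.~IX, Thms.~2.4, 5.2]{SGA}. Since $V_v$ is anisotropic, $T=0$.
So $A$ has good reduction. The additional data extend, and the conditions defining
$S$ are closed.
\end{proof}

\subsection{The isogeny class}\label{ss:isog}

\begin{proposition}\label{prop:isog}
Let $A\in S(k)$. Then $X_v$ is isoclinic and its plane $C$ is split. Any two
points of $S(k)$ are related by a $K$-linear quasi-isogeny respecting
$\bar\lambda$. The group of such self-quasi-isogenies of $A$ is $J(\Q)$.
\end{proposition}

\begin{proof}
If $X_v$ were not isoclinic, Lemma~\ref{lem:ord} would give a point of $S(O)$ with
split $v$-adic Tate module. This contradicts Proposition~\ref{prop:S}. Together
with \eqref{eq:VM} in the banal case, this shows that $A[\fP^\infty]$ is isoclinic
of slope $\alpha_\fP$ for every prime $\fP\mid p$ of $K$.

We now argue as in \cite[Lem.~6.28, Cor.~6.29]{RZ}. We have
$\alpha_\fP+\alpha_{\bar\fP}=1$, and the class number of $K$ is finite. So there
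are a power $q$ of $p$ and an element $u\in O_K$ with $u\bar u=q$ and
$\ord_\fP u=\alpha_\fP\ord_\fP q$ for all $\fP$. Define $A$ over some
$\mathbb F_{q^n}$. The eigenvalues of the semi-simple element
$\mathrm{Frob}/u^n$ are algebraic integers all of whose complex absolute values
are $1$. After enlarging $n$ we therefore have $\mathrm{Frob}=u^n$.

By Tate's theorems \cite{T1}, \cite{WM}, the $K$-linear quasi-homomorphisms
between two such abelian varieties then form a $\Q$-structure on the space of all
$K$-linear maps between their $\ell$-adic Tate modules, resp.\ between their
isocrystals. In particular, $\End^0_K(A)$ is everywhere locally isomorphic to
$M_2(K)$, hence isomorphic to $M_2(K)$. So $A$ is $K$-isogenous to $A_0^2$, where
$\End^0_K(A_0)=K$ and $A_0$ can be taken independent of $A$.

Fix a polarization $\lambda_0$ of $A_0$ inducing the conjugation. The plane
$V'(A)=\Hom_K^0(A_0,A)$, with the form $\lambda_0^{-1}y^\vee\lambda x$, is totally
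positive definite. It determines $(A,\iota,\lambda)$ up to isogeny, and has the
same similitudes. Up to scaling the form, its localization at a finite place is
that of $V$ if the place is prime to $p$, and is the plane $C$ of $X_\fp$ at
$\fp\mid p$. By Proposition~\ref{prop:banal} and the definition of $S$, it has the
invariants of $V$ at all finite places other than $v$. The invariants differ at
exactly one infinite place. By the product formula, $V'(A)$ is split at $v$, and
$V'(A)\simeq V'$.
\end{proof}

\subsection{The $p$-adic uniformization}\label{ss:unif}
Fix a point $(\mathbf A,\iota,\lambda,\eta^p)$ of $S(k)$; one exists since $S$ is
projective. Let $\BX=\prod\BX_\fp$ be its $p$-divisible group, and $\CM_\fp(i)$
the formal schemes attached to the $\BX_\fp$. For $\fp\ne v$ fix an isometry
$V_\fp\simeq V_p(\tilde\BX_\fp)$. The multiplier, together with the action of $J$
on these Tate modules and on $\widehat V^p(\mathbf A)$, defines \eqref{eq:JG}.

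For $\fp\ne v$, Proposition~\ref{prop:banal} shows that all complete local rings
of $\CM_\fp(i)$ equal $O$, and that its points are the standard lattices in
$(V_\fp,p^{-i}\langle\ ,\ \rangle)$. So $\CM_\fp(i)$ is the constant formal scheme
on this set. By \eqref{eq:cosets},
\begin{equation}\label{eq:Y}
\CY:=\Big(\coprod_i\prod_{\fp\mid p}\CM_\fp(i)\Big)\times G(\Af^p)/\bK^p
=\coprod_{g\in G(\Af)/\bK}\CM_v(i(g)),
\end{equation}
where $i(g)$ is the $p$-adic valuation of the multiplier of $g$.

Let $(X,\rho,g^p)$ be a point of $\CY$ over $R$. There is a unique abelian scheme
$A$ up to prime-to-$p$ isogeny, with $p$-divisible group $X$, and with a
quasi-isogeny $A_{\bar R}\to\mathbf A_{\bar R}$ inducing $\rho$. Transporting
$\iota$, $\bar\lambda$ and $\eta^pg^p$ to $A$ defines a morphism
\[
\Theta\colon\CY\longrightarrow\hat S\,\hat\otimes\,O.
\]
It is invariant under $J(\Q)$ and compatible with $G(\Af^p)$. By the Serre--Tate
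theorem it induces isomorphisms of complete local rings.

\begin{proposition}\label{prop:torsor}
The formal scheme $\CY$ is $p$-adic, and $\Theta$ is an \'etale $J(\Q)$-torsor.
\end{proposition}

\begin{proof}
The group $X_v$ is isoclinic at all closed points of $S_k$, hence at all points by
(OZ). Let $R$ be a complete local ring of $\CM_v(i)$. Then $\bar R$ is reduced,
and the universal group over $\Spec\bar R$ is isoclinic. By (OZ) it admits a
quasi-isogeny to $\BX_v$ over $\Spec\bar R$. We can make this agree with $\rho$ at
the closed point, and then it agrees with $\rho$ on $\Spf\bar R$ by rigidity. So
$\Spf\bar R\to\CM_v(i)$ extends to the reduced scheme $\Spec\bar R$. Hence an
ideal of definition of $\CM_v(i)$ maps to zero in $\bar R$. As this holds at every
closed point, $\CM_v(i)$ is $p$-adic. It follows that $\Theta$ is \'etale.

A point of $\CY(k)$ is the same as a point of $S(k)$ with a $K$-linear
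quasi-isogeny to $\mathbf A$ respecting $\bar\lambda$. Points of $S$ have no
automorphisms, so by Proposition~\ref{prop:isog} the map $\CY(k)\to S(k)$ is a
$J(\Q)$-torsor. Thus $\Theta$ is surjective, and the \'etale morphism
$J(\Q)\times\CY\to\CY\times_{\hat S\hat\otimes O}\CY$ is bijective on $k$-points.
So it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Every geometric point of the special fiber of $S$ lifts to $\CY$. Its triple $X_v$
is therefore isogenous to $\BX_v$, which has adjusted invariant $-1$ by
Lemma~\ref{lem:inv}. With Proposition~\ref{prop:S}, this shows that $S=\CA_\bK$.

Let $\Gamma\subset J(\Q)$ be the stabilizer of $g\in G(\Af)/\bK$. We check
(H1)--(H3) for $\CM_v(i(g))$. Hypotheses (H1) and (H2) follow from
Propositions~\ref{prop:torsor} and \ref{prop:S}. The multiplier of an element of
$\Gamma$ is a positive rational number and a unit at every prime, so it is $1$.
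Thus $\Gamma$ is a $v$-arithmetic subgroup of the totally definite group
$\Un(V')$. It is therefore discrete and cocompact in $\Un(V'_v)=\Un(C)$, and it is
torsion-free because $\bK^p$ is small. The map $\Un(C)\to\PGL_2(F_v)$ has compact
kernel and open image of finite index. So it embeds $\Gamma$ as a discrete
cocompact subgroup. By Proposition~\ref{prop:torsor}, $\CM_v(i(g))$ is a
$\Gamma$-torsor over an open and closed part of $\hat S\hat\otimes O$. This is the
completion of an open and closed subscheme of $S\otimes O$, which gives (H3).

By Theorem~\ref{thm:comp} and \eqref{eq:Y}, the period morphisms give a
$J(\Q)$-equivariant isomorphism $\CY\simeq\hOm\times G(\Af)/\bK$. This proves the
isomorphism in (ii), with its Hecke equivariance. By (M), it also proves (i).

It remains to compute the descent datum. Let $\sigma_E$ be the Frobenius of
$L/E_\nu$. Composing $\rho$ with the Frobenius isogeny
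$\BX\to\sigma_{E*}\BX$ defines isomorphisms
$\CM_\fp(i)\to\CM_\fp(i+f_E)^{(\sigma_E)}$. This isogeny comes from
$\mathbf A\to\sigma_{E*}\mathbf A$, which takes $\eta^p$ to $\sigma_{E*}\eta^p$.
So the tuple $(A,\iota,\bar\lambda,\bar\eta^p)$ is unchanged, and $\Theta$ carries
this descent datum to the natural one. For $\fp=v$ the datum commutes with
$\SL_2(F_v)$. By the uniqueness in Theorem~\ref{thm:comp}, it is the natural datum
of $\hOm$.

For $\fp\ne v$ the datum replaces a Dieudonn\'e lattice $M$ by $\sV^{f_E}M$. By
\eqref{eq:VM}, this multiplies $M_\psi$ by $\Pi^{m_\psi}$, where
$m_\psi=\sum_{j=0}^{f_E-1}a_{\sigma^j\psi}$. Since $r$ is fixed by
$\Gal(\bar\Q_p/E_\nu)$, the sequence $a_{\sigma^j\psi}$ has period $f_E$. So
$m_\psi$ is $f_E$ times the mean value of this sequence. If $\psi$ belongs to
$\fP$, that mean value is $\alpha_\fP\ord_\fP(p)$. We obtain the map $w_r$.
\end{proof}

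\subsection{Deeper level structures at $p$}

\begin{proof}[Proof of Theorems~\ref{thmC} and \ref{thmA}]
The argument for (H3) applies to the stabilizers of the points of
$G(\Af)/\bK^\star$. So $J(\Q)\bs[\hOm\times G(\Af)/\bK^\star]$ is the completion
of a finite disjoint union $\CA^\star_{\bK^\star}$ of curves $Y_\Gamma$. These are
normal, and right translations define the action on the tower. If $v$ is the only
prime above $p$, then $\bK_p^\star=\bK_p$ and Theorem~\ref{thmB} gives the rest.
Otherwise, the characters of Proposition~\ref{prop:banal}, with the cyclotomic
character as multiplier, define a character $\chi$ of $\Gal(\bar L/L)$ with values
in the center of $G(\Q_p)/\Un(V_v)$.

Assume first that $\bK_p^\star\subset\bK_p$. The finite \'etale cover
$\CA_{\bK^\star,E}\to\CA_{\bK,E}$ parametrizes the $\bK_p^\star$-classes of
similitudes $\bigoplus\Lambda_\fp\simeq T_p(A)$. Since
$\Un(V_v)\subset\bK_p^\star$, we may omit the component at $v$. On the summand of
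$\CY^\rig$ with index $g$, the lift of $\rho$ identifies $T_\fp(A)$, for
$\fp\ne v$, with $g\Lambda_\fp\subset V_p(\tilde\BX_\fp)$. This sheaf comes from
$\Spec L$, with Galois action $\chi$. So the pullback of the cover to
$\CY^\rig=\Omega\times G(\Af)/\bK$ is the form of $\Omega\times G(\Af)/\bK^\star$
on which $\gamma\in\Gal(\bar L/L)$ acts by
\[
(\xi,g)\longmapsto(\gamma\xi,\,g\chi(\gamma)).
\]
This description is $J(\Q)$-equivariant. Dividing by $J(\Q)$ and applying GAGA, we
find that $\CA_{\bK^\star,E}\otimes L$ and $\CA^\star_{\bK^\star}\otimes L$ differ
by the twist $\chi$.

By (GM2) and Lemma~\ref{lem:rigid}, the abelian varieties attached to the points
of $\CY^\rig$ with a given period $\xi$ are canonically isogenous to a single one,
say $A_\xi$. Its rational Tate module away from $v$ is identified with that of $V$
by a similitude $\eta$. The point $(\xi,g)$ maps to $(A_\xi,\eta g)$. Hence the
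isomorphism respects all Hecke operators.

An arbitrary $\bK^\star$ contains an open normal subgroup with small $\bK^p$,
whose $p$-part is of the form \eqref{eq:level} and lies in $\bK_p$. We divide by
the finite quotient group. This proves Theorem~\ref{thmC}. It also proves
Theorem~\ref{thmA}, since the twist becomes trivial over the fixed field of
$\chi^{-1}(\bK_p^\star/\Un(V_v))$, a finite abelian extension of $L$.
\end{proof}

\subsection{The local theorem}

\begin{proof}[Proof of Theorem~\ref{thmL}]
By weak approximation, the given local extension is the completion of a CM
extension with only one place $v$ above $p$. An embedding $\bar\Q\to\bar\Q_p$
turns $r$ into a global type, for which $E_\nu$ is the local reflex field. There
is a plane $V$ of signature $r$ which is anisotropic at $v$, because the product
formula can be satisfied at an inert place prime to $p$.

By Lemma~\ref{lem:inv}, the given framing object is isoclinic with split plane
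$C$. So it is isogenous to the triple $\BX_v$ of \S\ref{ss:unif}, compatibly with
the polarizations. This identifies $\CM_r$ with $\CM_v(0)$, as follows. The
definition in \cite[\S2.6]{KRZ} considers $\lambda$ up to $O_F^\times$, which does
not change the functor. It also asks that $\pi$ kill $\ker\lambda$ and that the
conjugate dual satisfy (KC) and (EC). These closed conditions hold over each
complete local ring of $\CM_v(0)$, because that ring is flat and they hold after
inverting $p$. We have verified (H1)--(H3) for $\CM_v(0)$. Now apply
Lemma~\ref{lem:herm}(ii) and Theorem~\ref{thm:comp}.
\end{proof}

\section{Appendix: Adjusted invariants}

\subsection{Definition and computation}\label{ss:inv}
We use the local notation, and recall the definition of \cite[\S\S2.4,
8.2]{KRZ}. Let $X$ be a triple over an algebraically closed field. In
characteristic zero, $\inv^r(X)=\inv(V_pX)$. If $K=F\times F$, then $\inv^r(X)=1$.
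In the remaining case, $\bigwedge^2_{K\otimes W}N$ has a generator $x$ with
$(\wedge^2\sV)x=px$, unique up to $K^\times$. Let $\inv(X)$ be the class of
$-(\wedge^2h)(x,x)$ in $F^\times/\Nm K^\times=\{\pm1\}$. (The sign comes from
$\delta^2=-\Nm\delta$, as \cite{KRZ} uses the form $\delta^{-1}h$.) Then
$\inv^r(X)=(-1)^d\inv(X)$ for banal $r$, and $\inv^r(X)=(-1)^{d-1}\inv(X)$ for
special $r$. This is unchanged by isogenies, by scaling $\lambda$, and by
extension of the base field.

\begin{lemma}\label{lem:inv}
Let $X$ be a triple over $k$.

\noindent{\rm(i)} If $r$ is banal, then $\inv^r(X)=\inv(C)$.

\noindent{\rm(ii)} If $r$ is special, then $\inv^r(X)=-1$ iff $X$ is isoclinic and
$C$ is split.

\noindent{\rm(iii)} If $r$ is special and $K/F$ is unramified, then
$\inv^r(X)=-1$.
\end{lemma}

\begin{proof}
We may assume that $K$ is a field. If $X$ is isoclinic, let $e_1,e_2$ be a basis
of $C$. Otherwise let $e_1\in N'$, $e_2\in N''$ be a hyperbolic basis, cf.\
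Lemma~\ref{lem:ord}. In both cases $\sV e_1=\beta e_1$ and
$\sV e_2=(p/\bar\beta)e_2$ for some $\beta\in(K\otimes W)^\times$. The isocrystal
$N_\beta=(K\otimes W,\beta\sigma^{-1})$ is isoclinic of height $2d$. Its dimension
is $n=d$ in the first case, and $n=d-1$ in the second.

Write $x=\xi\,e_1\wedge e_2$. Then $\sigma^{-1}(\xi)\beta=\bar\beta\xi$. This says
that $j(z)=\xi\bar z$ is an endomorphism of $N_\beta$, and $j^2=\xi\bar\xi$. So
the centralizer of $F$ in $\End(N_\beta)$ is the quaternion algebra $K\oplus Kj$.
As $\End(N_\beta)$ has Brauer invariant $\pm n/2d$, this centralizer has invariant
$n/2$. Hence $\xi\bar\xi$ has class $(-1)^n$. We conclude that
$\inv(X)=(-1)^d\inv(C)$ in the first case, and $\inv(X)=(-1)^{d-1}$ in the second.
This proves (i) and (ii).

For (iii), write instead $x=\xi y$, where $y$ generates $\bigwedge^2M$. By
\S\ref{ss:special}, each component of $(\wedge^2h)(y,y)$ has valuation one. The
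equation for $x$ gives $\ord\xi_{\sigma\psi}+2a_\psi+n_\psi=e+\ord\xi_\psi$.
Summing over $\psi_0,\sigma\psi_0,\dots,\sigma^{f-1}\psi_0$, we find
$\ord\xi_{\psi_0}+\ord\xi_{\bar\psi_0}\equiv d-1\pmod2$. So $(\wedge^2h)(x,x)$ has
valuation $\equiv d$, and $\inv(X)=(-1)^d$.
\end{proof}

\end{document}
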